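# The Cost of Exact Truthfulness in Forecasting Competitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how many events a truthful forecasting competition needs in order to select, with probability $1-\delta$, one of $n$ forecasters whose accuracy is within $\epsilon$ of the best. Without incentive constraints, $O(\epsilon^{-2}\log(n/\delta))$ events suffice. Under the incentive compatibility notion of Witkowski et al., the answer is $\Theta(\epsilon^{-2}\log^2 n\,\log(1/\delta))$ whenever $\delta$ is at least inverse polynomial in $n$. The lower bound applies to all mechanisms, so exact truthfulness has an unavoidable statistical cost. It also shows that truthful online learning with non-myopic experts has regret $\Omega(\sqrt T\log n)$, which exceeds the classical $\sqrt{T\log n}$.

## 1 Introduction

Competitions are a common way to find good forecasters. Geopolitical tournaments use them to identify analysts, and machine learning contests use them to choose models and to recruit. A contestant cares about winning, so she can gain by distorting her forecasts even when they are scored by a proper scoring rule. The organizer therefore faces two tasks: making honest reports optimal, and giving the prize to an accurate forecaster.

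Witkowski et al. (2018, 2023) showed that both tasks can be accomplished with enough events. Their mechanism, I-ELF, needs on the order of $n\log n$ events for $n$ forecasters, while about $\log n$ events suffice if forecasters are simply honest (Frongillo et al., 2021). This leaves open the number of events that truthfulness really requires, and in particular whether truthfulness costs anything. Komiyama et al. (2025) raise the same question for online learning. They conjecture a cost but report having no lower bound.

Our lower bound uses a standard decomposition that appears in the framework of Li, Hartline, Shan and Wu (2022) for optimizing over bounded proper scoring rules. They split a scoring rule into a part that carries the incentives and a normalization that depends only on the state. In a contrast that resembles the one below, they also show that a utility with a V-shaped kink at the prior responds to a small change in belief at first order, whereas a smooth utility responds only at second order.

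In a competition, a forecaster's probability of winning is a bounded proper scoring rule whose state includes her rivals' reports. On each event, those reports can enter only through the normalization. We construct a population for which this forces the mechanism to respond to a small perturbation in a nearly V-shaped way. With few events, only a smooth response is possible.

**Main Results.** Our main result is that every truthful competition needs
$$\Omega\!\left(\frac{\log^2 n\,\log(1/\delta)}{\epsilon^2}\right)$$
events when $\delta\ge 1/\mathrm{poly}(n)$ (Theorem 1). No anonymity, smoothness or other structure is assumed. To our knowledge this is the first lower bound for general truthful mechanisms that exceeds the nonstrategic one.

We show that the bound is tight in all three parameters by constructing a strictly truthful mechanism that attains it (Theorem 2). Thus the optimal dependence on $n$ is $\log^2n$ at constant confidence and $\log^3 n$ at confidence $1-1/n$. Without incentives it is $\log n$ in both cases. The construction concerns only the number of events. Its constants are large, and we make no claim about its running time.

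The argument has two further consequences. Every truthful online algorithm for non-myopic experts has regret $\Omega(\min\{T,\sqrt T\log n\})$ (Theorem 3). And if truthfulness is required for beliefs that are correlated across events, no number of events lets a mechanism guarantee a perfect forecaster more than probability $2/n$ (Proposition 1).

**Related Work.** Proper scoring rules were characterized by McCarthy (1956) and Savage (1971), and for vector means by Abernethy and Frongillo (2012). Li et al. (2022) use these characterizations to optimize the effort of a single agent. They do not consider competitions.

Lichtendahl and Winkler (2007) show that competing forecasters exaggerate their reports. I-ELF removes this incentive by awarding one point per event, through a lottery based on Kilgour and Gerchak (2004) and Lambert et al. (2008). Frongillo et al. (2021) prove that it needs $O(\epsilon^{-2}n\log(n/\delta))$ events, and that a class of similar mechanisms needs $\Omega(n\log n)$. Their lower bound for general mechanisms is the nonstrategic $\Omega(\epsilon^{-2}\log n)$, which they attain with an approximately truthful mechanism.

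For online learning, Freeman et al. (2020) obtain the classical regret rate with myopic experts. For non-myopic experts, Komiyama et al. (2025) give an exactly truthful algorithm with regret $O(\sqrt{nT}\log T)$ and conjecture a lower bound of $\Omega(\sqrt{nT})$. Theorem 3 separates truthful from nonstrategic learning. It is weaker than that conjecture, and we do not determine the minimax regret.

We use the notion of truthfulness of Witkowski et al. and Komiyama et al., in which a forecaster may believe that her rivals' reports are informative about the outcomes. Frongillo et al. use the weaker notion of immutable beliefs, which our lower bounds do not cover. Appendix A discusses the sources of our techniques.

## 2 Application to a Weather Contest

This section illustrates the lower bound with an informal calculation. Section 4 gives the rigorous version.

Each of $n$ contestants follows one of two weather models, which we call her *school*. She also has a personal *level*, drawn from an exponential distribution with rate $L$. One model is better than average by $x$ and the other is worse by $x$. A contestant's *skill* is her level plus or minus $x$, according to her school. We take $L$ of order $(\log n)/\epsilon$, so that the best contestant leads the bulk of the field by more than $\epsilon$. The prize must then go to the upper tail.

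**Equal Schools.** When $x=0$, the winning probabilities of the contestants in the tail add up to almost one.

**Unequal Schools.** When $x\ne0$, consider any fixed skill in the tail. One school has $e^{Lx}$ times as many contestants with that skill as before, and the other has $e^{-Lx}$ times as many. The tail is therefore more crowded by a factor of $\cosh(Lx)$.

A contestant's school shows only in how her reports are correlated with those of her rivals. We will see that a truthful mechanism cannot reward this correlation. Her chance of winning thus depends on her own skill and on what her rivals' reports reveal about $x$. Since there is only one prize, this chance must fall, on average over the tail, by the factor $\cosh(Lx)$.

The function $\ln\cosh(Lx)$ is nearly V-shaped, with slope $L$. But the evidence about $x$ in $m$ events is only of order $mx^2$. At $x=2/L$ the mechanism must change its behavior by a constant factor, and this takes on the order of $L^2$ events, that is, $\epsilon^{-2}\log^2 n$.

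## 3 Preliminaries

There are $n\ge2$ forecasters and $m$ binary events. Forecaster $i$ reports $r_i\in[0,1]^m$, and the outcomes are $y\in\{0,1\}^m$. A *mechanism* $M$ selects forecaster $i$ with probability $M_i(r,y)$, where $\sum_iM_i(r,y)=1$.

A *belief* of forecaster $i$ is a distribution $D$ of $(r_{-i},y)$, and its *forecast* is $p=\mathbf E_D[y]$. A belief is *independent* if the pairs $(r_{-i,t},y_t)$ are independent across events $t$. Within one event, reports and outcome may be correlated arbitrarily.

**Definition 1 (Truthful).** A mechanism is *truthful* if for every $i$, every independent belief $D$ with forecast $p$, and every $r_i\neq p$,
$$\mathbf E_D[M_i(p,r_{-i},y)]\ge \mathbf E_D[M_i(r_i,r_{-i},y)].$$
It is *strictly truthful* if the inequality is always strict.

The strict version is the incentive compatibility under belief independence of Witkowski et al. (2023). Our lower bounds need only the weak version.

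Given true probabilities $\theta\in[0,1]^m$, the accuracy of forecaster $j$ is
$$\mathrm{acc}_j=1-\frac1m\sum_t(r_{jt}-\theta_t)^2.$$

**Definition 2 (Accurate).** A mechanism is *$(\epsilon,\delta)$-accurate* if for all $r$ and $\theta$, with independent outcomes $y_t\sim\mathrm{Bernoulli}(\theta_t)$, the winner has accuracy at least $\max_j\mathrm{acc}_j-\epsilon$ with probability at least $1-\delta$.

### 3.1 Winning Probabilities as Scoring Rules

The first lemma says that a part of the state about which the agent is not asked can enter only through the normalization. Both lemmas of this subsection are proved in Appendix B.

**Lemma 3.1.** Let $g:[0,1]^d\times Z\times\{0,1\}^d\to\mathbb R$. Suppose that for every finitely supported distribution of $(z,y)$, the report $r=\mathbf E[y]$ maximizes $\mathbf E[g(r,z,y)]$. Then there are functions $S$ and $\kappa$ such that
$$g(r,z,y)=S(r,y)+\kappa(z,y)\qquad\text{for all } r\in(0,1)^d.$$

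An *environment* is a finitely supported distribution of the reports and outcome $(r_1,\dots,r_n,y)$ of a single event. It is *calibrated for $i$* if $r_i\in(0,1)$ and $\mathbf E[y\mid r_i]=r_i$.

**Lemma 3.2.** Let $P$ and $P'$ be environments calibrated for $i$. Suppose they give the same law to $(r_i,y)$ and the same law to $(r_{-i},y)$. In a truthful mechanism, $i$ wins with the same probability whether the events are drawn i.i.d. from $P$ or from $P'$.

In other words, a calibrated forecaster neither gains nor loses from the way her reports are coupled with those of her rivals.

## 4 Lower Bound for Truthful Competitions

**Theorem 1.** There is an absolute constant $c>0$ such that for all $n\ge2$ and $\epsilon,\delta\in(0,10^{-4}]$, every truthful $(\epsilon,\delta)$-accurate mechanism has
$$m\ \ge\ c\,\frac{\ln^2n\cdot\ln\min\{1/\delta,\,n\}}{\epsilon^2}.$$

**Interpretations.** Without incentives, the costs of many forecasters and of high confidence add, since $2\epsilon^{-2}(\ln n+\ln(1/\delta))$ events suffice (Frongillo et al., 2021). Truthfulness squares the first cost and multiplies it by the second. The hard instances are simple: all forecasters are calibrated, and all reports lie in $\{\frac14,\frac12,\frac34\}$.

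**Proof Sketch.** We formalize the contest of Section 2.

**Definition 3 (Two-school instance).** Let $n\ge10^6$, $0<h\le\frac1{20}$, $L=\frac{\ln n}{2h}$ and $|x|\le h/4$.

- Independently for each forecaster $j$, draw a uniform school $\sigma_j\in\{\pm1\}$ and an independent level $\ell_j\in[0,\frac12]$ with density $\varphi(\ell)\propto e^{-L\ell}$. The pair $(\sigma_j,\ell_j)$ is her *type*.
- Independently for each event $t$, draw $\theta_t$ uniformly from $\{\frac14,\frac34\}$ and $y_t\sim\mathrm{Bernoulli}(\theta_t)$. Also draw, independently, a sign $c_t\in\{\pm1\}$ with mean $4x$ and a uniform $V_t\in[0,1]$.
- Forecaster $j$ is *informed* on event $t$ if $V_t\le\frac{1+\sigma_jc_t}{4}+\ell_j$. She reports $\theta_t$ if informed and $\frac12$ otherwise.

Her *skill* is $u_j=\ell_j+\sigma_jx$, so she is informed with probability $\frac14+u_j$. We write $\mathbf{Pr}_x$ for probability over this instance and the mechanism.

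Call a polynomial $G$ *$m$-observable* if
$$G(x)=\sum_{c\in\{\pm1\}^m}\omega_c\prod_{t=1}^m\frac{1+4xc_t}{2}\qquad\text{with all }\omega_c\ge0 .$$
Such a polynomial is the expectation of a nonnegative statistic of the signs. The statistic need not be bounded by one.

**Lemma 4.1.** For every truthful mechanism there is an $m$-observable $G$ such that for all $|x|\le h/4$,
$$\mathbf{Pr}_x\big[\text{the winner's skill lies in }[\tfrac h4,\tfrac14]\big]=\cosh(Lx)\,G(x).$$

Accuracy requires this product to be close to one. The next lemma limits how close it can be, using the zero of $\cosh(Lz)$ at distance $\pi/(2L)$ from the real axis.

**Lemma 4.2.** Let $L\ge4\pi$ and let $G$ be $m$-observable. If $1-\gamma\le\cosh(Lx)G(x)\le1$ for all $|x|\le\frac{\pi}{2L}$, then $\gamma\ge\frac18\exp(-1000\,m/L^2)$.

Call it an *upset* if the winner has skill below $h/4$ while some forecaster has skill at least $3h/4$.

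**Lemma 4.3.** For every truthful mechanism there is an $x\in[-h/4,h/4]$ with
$$\mathbf{Pr}_x[\text{upset}]\ \ge\ \frac18\exp\!\Big(-\frac{4000\,mh^2}{\ln^2n}\Big)-\frac2n .$$

Theorem 1 follows by taking $h=128\epsilon$. The complete proofs are in Appendix C.

## 5 An Optimal Truthful Competition

**Theorem 2.** There is an absolute constant $C$ such that for all $n\ge 2$ and $\epsilon,\delta\in(0,\frac12]$, a strictly truthful $(\epsilon,\delta)$-accurate mechanism exists whenever
$$m\ge C\,\frac{\ln^2(n/\delta)\,\ln(1/\delta)}{\epsilon^2}.$$

**Corollary 1.** Fix $A\ge1$. For $\epsilon\le10^{-4}$ and $n^{-A}\le\delta\le10^{-4}$, the least number of events for which a truthful $(\epsilon,\delta)$-accurate mechanism exists is $\Theta(\epsilon^{-2}\log^2n\,\log(1/\delta))$, with constants depending only on $A$. The same holds for strict truthfulness.

### 5.1 Point Mechanisms

A *point mechanism* draws independent points $X_{jt}\sim\mathrm{Bernoulli}(1-(r_{jt}-y_t)^2)$. It then selects $i$ with a probability $N_i(X)$. The *increment* of a function at $(j,t)$ is its value at $X_{jt}=1$ minus its value at $X_{jt}=0$. The increment is *separable* if it does not depend on the other entries of column $t$.

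**Lemma 5.1.** If the increment of $N_i$ at $(i,t)$ is positive and separable for all $i$ and $t$, then the point mechanism is strictly truthful.

This condition allows the events to be linked. We would like to select $j$ with probability
$$\pi_j=\frac{w_j}{\sum_k w_k},\qquad\text{where } w_j=\prod_t(1+\eta X_{jt}),$$
but the denominator destroys separability. We therefore estimate the denominator, reading a forecaster's points and her rivals' points on different events. We then correct the estimate with terms that are affine in each remaining column.

### 5.2 The Pilot-and-Correct Mechanism

Fix an integer $K$ with $2\le K\le m$, and set
$$a=10^6,\qquad \eta=\frac1{20a\sqrt{mK}},\qquad \beta=10^{-3K}.$$
Assign each event independently to a batch. Each of three *pilot* batches $C_1,C_2,C_3$ has probability $\frac16$. Each of $K$ *correction* batches $B_1,\dots,B_K$ has probability $\frac1{2K}$. For a batch $B$ of probability $\rho$, let
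$$w_j(B)=\prod_{t\in B}(1+\eta X_{jt}/\rho),$$
which has mean $w_j$. For a set $J$ of forecasters, $w_J$ and $w_J(B)$ denote sums over $j\in J$.

For a forecaster $i<n$, form the groups $J_1=\{i\}$, $J_2=\{n\}$ and $J_3=[n]\setminus\{i,n\}$, omitting $J_3$ if it is empty. Define
$$\lambda=\frac1{\sum_bw_{J_b}(C_b)},\qquad q_b=\lambda w_{J_b}(C_b),\qquad Z_k=w_{[n]}(B_k),\qquad d_k=1-\lambda Z_k,$$
and
$$\Psi_i=\sum_{k=1}^K\lambda w_i(B_k)\prod_{l<k}d_l\ +\ q_1\prod_{l\le K}d_l. \tag{1}$$
Each correction batch distributes the surplus or deficit left by the earlier ones. Let $\psi_i(X)$ be the expectation of $\Psi_i$ over the assignment. For the analysis only, define $\psi_n$ in the same way with $J_1=\{n\}$ and $J_2=\{1\}$.

**Definition 4 (Pilot-and-correct).** The *pilot-and-correct mechanism* is the point mechanism with $N_i=\psi_i/(1+2\beta)$ for $i<n$ and $N_n=1-\sum_{i<n}N_i$.

Theorem 2 follows from Lemma 5.1 and the next three lemmas, which also show that $N$ is a probability distribution. The proofs are in Appendix D.

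**Lemma 5.2.** For $i<n$, the increments of $\psi_i$ at $(i,t)$ and at $(n,t)$ are separable.

**Lemma 5.3.** For all $X$ and $j$, we have $\pi_j/2\le\psi_j\le2\pi_j$. Moreover, $\big|\sum_{j=1}^n\psi_j-1\big|\le2\beta$.

**Lemma 5.4.** For $i<n$, the increment of $\psi_i$ is positive at $(i,t)$ and negative at $(n,t)$.

## 6 Online Learning and Correlated Beliefs

### 6.1 Non-myopic Experts

In round $t=1,\dots,T$, an online algorithm selects an expert $I_t$ based on the reports and outcomes of the earlier rounds. Its regret under quadratic loss is
$$\mathbf E\sum_t(r_{I_t,t}-y_t)^2-\min_j\sum_t(r_{jt}-y_t)^2 .$$
Call the algorithm *truthful* if, for each $t$, the rule selecting $I_t$ is a truthful mechanism on the first $t-1$ events. This is implied by the online incentive compatibility of Komiyama et al. (2025).

**Theorem 3.** There is an absolute constant $c>0$ such that for all $n\ge10^6$ and $T\ge1$, every truthful online algorithm has regret at least $c\min\{T,\sqrt T\ln n\}$ on some sequence of honest forecasts and outcomes.

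In particular, sublinear regret requires $T\gg\log^2n$ rounds, compared with $T\gg\log n$ for nonstrategic experts.

### 6.2 Beliefs Correlated across Events

Witkowski et al. (2023) also consider *robust* truthfulness, which imposes Definition 1 for all beliefs, independent or not. This stronger requirement rules out accuracy, even when the events really are independent.

**Proposition 1.** For every $m$ and every robustly truthful mechanism, there is an instance in which one forecaster has accuracy $1$, all others have accuracy $\frac34$, and the first wins with probability at most $2/n$.

Both results are proved in Appendix E.

## Appendix A. Further Discussion of Related Work

Lemma 3.1 is a version of the standard fact that a proper scoring rule is determined by its incentives up to a function of the state. It is analogous to payoff equivalence in auctions (Myerson, 1981). We prove it directly to avoid regularity assumptions. The product over rotations in the proof of Lemma 4.2 is a classical device of complex analysis, usually attributed to Lindelöf.

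The mechanism combines several known ideas:

- Converting scores into random points follows I-ELF.
- The weights $w_j$ are those of the Prod algorithm (Cesa-Bianchi et al., 2007).
- The sum in (1) is a signed, truncated form of the Bernoulli race of Dughmi et al. (2017).
- Expanding around a pilot estimate, with a fresh sample for each factor, is a known method of bias reduction (see Jiao and Han, 2017; Koltchinskii and Li, 2023).
- Giving the remainder to one agent is a standard way to balance a budget (Faltings, 2004). Here that agent still competes, because she has her own pilot batch.

## Appendix B. Proofs for the Preliminaries

**Proof of Lemma 3.1.** Fix $z_0,z\in Z$ and an outcome $y_0$, and let $\tau(r)=g(r,z,y_0)-g(r,z_0,y_0)$. It suffices to show that $\tau$ is constant on $(0,1)^d$, since we may then take $S(r,y)=g(r,z_0,y)$.

For a distribution $P$ on $\{0,1\}^d$ with mean $\mu_P$, let $A(P)$ be the vector $(g(\mu_P,z_0,y))_y$. Let $A'(P)$ be the same vector with $z$ in place of $z_0$ in coordinate $y_0$. The hypothesis gives $\langle P,A(P)\rangle\ge\langle P,A(Q)\rangle$ for all $P,Q$, and likewise for $A'$. Hence
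$$0\le\langle Q,A(Q)-A(P)\rangle\le\langle Q-P,A(Q)-A(P)\rangle,$$
and the same holds for $A'$. The middle expressions for $A'$ and $A$ differ by $Q(y_0)(\tau(\mu_Q)-\tau(\mu_P))$. With $B=A+A'$, we obtain
$$Q(y_0)\,|\tau(\mu_Q)-\tau(\mu_P)|\le\langle Q-P,B(Q)-B(P)\rangle .$$

Now let $P,Q$ be the product distributions with means $r,r'\in(0,1)^d$. Divide the segment from $P$ to $Q$ into $k$ equal steps and apply the inequality to each step. The right sides telescope, giving
$$\min\{P(y_0),Q(y_0)\}\,|\tau(r')-\tau(r)|\le\tfrac1k\langle Q-P,B(Q)-B(P)\rangle .$$
The minimum is positive, so letting $k\to\infty$ gives $\tau(r)=\tau(r')$. ∎

**Proof of Lemma 3.2.** Change the events from $P$ to $P'$ one at a time, and consider the step that changes event $t$. Condition on the reports $r_{is}$ of forecaster $i$ for all $s\ne t$. The pairs $(r_{-i,s},y_s)$ remain independent, and by calibration $y_s$ has mean $r_{is}$.

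Let $g(r,z,y)$ be the conditional probability that $i$ wins when, on event $t$, she reports $r$, her rivals report $z$, and the outcome is $y$. Any distribution of $(z,y)$, together with the conditional laws of the other events, is an independent belief. Its forecast is $\mathbf E[y]$ on event $t$ and $r_{is}$ on each other event $s$.

Truthfulness against deviations on event $t$ is therefore the hypothesis of Lemma 3.1 with $d=1$. So the conditional winning probability is
$$\mathbf E[S(r_{it},y_t)]+\mathbf E[\kappa(r_{-i,t},y_t)],$$
which is the same under $P$ and $P'$. ∎

## Appendix C. Proofs for the Lower Bound

### C.1 Proof of Lemma 4.1

Condition on all types. The events are then i.i.d. from an environment. It is calibrated for every forecaster, because being informed is independent of $(\theta_t,y_t)$.

Fix $i$, and modify this environment so that $i$ is informed according to a fresh independent coin with probability $\frac14+u_i$. The laws of $(r_{it},y_t)$ and of $(r_{-i,t},y_t)$ are unchanged. By Lemma 3.2, so is her probability of winning.

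Let $\omega_i(u,c)\ge0$ be her winning probability in the modified instance when her coin has probability $\frac14+u$ and the signs are $c$, averaged over the other forecasters' types. This number does not depend on $x$, which enters the rest of the instance only through the law of the signs. In the original instance, conditional on her own type, she therefore wins with probability $W_i(u_i,x)$, where
$$W_i(u,x)=\sum_c\omega_i(u,c)\prod_t\frac{1+4xc_t}2 .$$

For $u\in[\frac h4,\frac14]$, both $u-x$ and $u+x$ lie in $[0,\frac12]$. The density of $u_i$ at such a point is thus
$$\tfrac12\varphi(u-x)+\tfrac12\varphi(u+x)=\varphi(u)\cosh(Lx).$$
The identity follows with
$$G(x)=\sum_i\int_{h/4}^{1/4}\varphi(u)W_i(u,x)\,du,$$
which is $m$-observable. ∎

### C.2 Proof of Lemma 4.2

Write $\mathrm i=\sqrt{-1}$, and let $F(z)=1-\cosh(Lz)G(z)$. Consider the square of points $z=x+\mathrm iv$ with $|x|\le\frac\pi{2L}$ and $0\le v\le\frac\pi L$. At its center $z_0=\frac{\mathrm i\pi}{2L}$ we have $F(z_0)=1$. On its bottom side, $|F|\le\gamma$.

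In the square, $|x|\le\frac18$, so $1+4xc_t\ge\frac12$ and
$$|1+4zc_t|^2=(1+4xc_t)^2+16v^2\le(1+4xc_t)^2e^{64v^2}.$$
Since the coefficients $\omega_c$ are nonnegative, $|G(z)|\le e^{32mv^2}G(x)$. Also $|\cosh(Lz)|\le\cosh(Lx)$. Hence throughout the square
$$|F|\le B:=2\exp(32\pi^2m/L^2).$$

The function $\prod_{k=0}^3F(z_0+\mathrm i^k(z-z_0))$ is entire and equals $1$ at $z_0$. At every boundary point of the square, one of its four factors is evaluated on the bottom side. The maximum modulus principle gives $1\le\gamma B^3$. The claim follows because $96\pi^2<1000$. ∎

### C.3 Proof of Lemma 4.3

Since $\ln n\ge4\pi$, we have $\frac{\pi}{2L}\le\frac h4$ and $L\ge4\pi$. By Lemmas 4.1 and 4.2, there is an $x\in[-h/4,h/4]$ for which the winner's skill lies outside $[\frac h4,\frac14]$ with probability at least $\frac18\exp(-4000mh^2/\ln^2n)$. We remove two exceptional events.

First, a skill above $\frac14$ requires a level above $\frac{1-h}4$. Some forecaster has such a level with probability at most
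$$ne^{-L(1-h)/4}\le n^{1-19/8}\le1/n.$$

Second, a level of at least $h$ gives a skill of at least $3h/4$. Each forecaster has such a level with probability at least
$$e^{-Lh}-e^{-L/2}\ge n^{-1/2}-n^{-5}\ge\tfrac12n^{-1/2}.$$
So nobody has one with probability at most $e^{-\sqrt n/2}\le1/n$.

Outside these two events, a winner with skill outside $[\frac h4,\frac14]$ is an upset. ∎

### C.4 Proof of Theorem 1

We begin with a standard two-point bound. Let forecaster 1 always report $1$ and let all others report $0$. If all $\theta_t=\frac12\pm\epsilon$, her accuracy exceeds theirs by $\pm2\epsilon$. Whether she wins is then a test between the two laws $P_\pm$ of $y$, with total error at most $2\delta$. Therefore
$$2\delta\ge\sum_y\min\{P_+(y),P_-(y)\}\ge\tfrac12\Big(\sum_y\sqrt{P_+(y)P_-(y)}\Big)^2=\tfrac12(1-4\epsilon^2)^m,$$
and so
$$e^{-8m\epsilon^2}\le4\delta. \tag{2}$$
This proves the theorem for $n<10^6$, if $c$ is small enough. Now assume $n\ge10^6$. By increasing $\delta$ if necessary, assume also that $\delta\ge1/n$.

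Take $h=128\epsilon\le\frac1{20}$ and the $x$ given by Lemma 4.3. Let $f(\sigma,u)$ be the fraction of events with
$$V_t\le\frac{1+\sigma c_t}4+u-\sigma x.$$
It is nondecreasing in $u$, and
$$\mathrm{acc}_j=\tfrac{15}{16}+\tfrac1{16}f(\sigma_j,u_j).$$
For $u\in\{\frac h4,\frac{3h}4\}$, the mean of $f(\sigma,u)$ is $\frac14+u$. By Hoeffding's inequality, the four bounds
$$f(\pm1,\tfrac h4)\le\tfrac14+\tfrac{3h}8,\qquad f(\pm1,\tfrac{3h}4)\ge\tfrac14+\tfrac{5h}8$$
all hold except with probability $4e^{-mh^2/32}=4e^{-512m\epsilon^2}$. By (2), this is at most $4(4\delta)^{64}\le\delta$.

When the four bounds hold and there is an upset, the winner trails the most accurate forecaster by at least $h/64=2\epsilon$. Conditional on $(r,\theta)$, the outcomes are independent Bernoulli variables with means $\theta_t$. By accuracy, such a shortfall therefore has probability at most $\delta$. Thus $\mathbf{Pr}_x[\text{upset}]\le2\delta$, and Lemma 4.3 gives
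$$\exp\!\Big(-\frac{4000\,mh^2}{\ln^2n}\Big)\le32\delta\le\sqrt\delta .$$
Taking logarithms completes the proof. ∎

## Appendix D. Proofs for the Mechanism

### D.1 Proofs of Lemmas 5.1 and 5.2

**Proof of Lemma 5.1.** Fix an independent belief of forecaster $i$ with forecast $p$, and any report $r_i$. The columns of $X$ are independent. Write $N_i=\alpha X_{it}+\alpha'$, where $\alpha>0$ depends only on the other columns and $\alpha'$ does not depend on $X_{it}$. Then
$$\mathbf E[N_i]=\mathbf E[\alpha]\,\big(1-p_t(1-p_t)-(r_{it}-p_t)^2\big)+\mathbf E[\alpha'].$$
Neither expectation on the right depends on $r_{it}$. Replacing any $r_{it}\ne p_t$ by $p_t$ thus strictly increases her winning probability. Apply this one coordinate at a time. ∎

**Proof of Lemma 5.2.** Fix the assignment and $j\in\{i,n\}$.

If $t\in B_k$, each term of (1) has at most one factor from $B_k$. Hence $\Psi_i$ is an affine function of column $t$, and its increment at $(j,t)$ is separable.

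If $t\in C_b$, then $\Psi_i$ uses only the entries of column $t$ that belong to $J_b$. Either $J_b=\{j\}$ or $j\notin J_b$, so the increment is again separable.

Averaging over assignments preserves separability. ∎

### D.2 A Moment Bound

Fix $X$ and the groups. In D.2 to D.4, all expectations are over the assignment. For $1\le l\le K$, define
$$\xi_0=\max_b\Big|\ln\frac{w_{J_b}(C_b)}{w_{J_b}}\Big|,\qquad \xi_l=\max_b\Big|\ln\frac{w_{J_b}(B_l)}{w_{J_b}}\Big|,$$
$$\Delta_l=\xi_0+\xi_l+5K\eta,\qquad \Gamma_k=\exp\Big(a\sum_{l=1}^k\Delta_l\Big)\ge1 .$$

**Lemma D.1.** For $1\le k\le K$, we have $\mathbf E[\Gamma_k^2]\le100^k$. Consequently, $\mathbf E[e^{5\Delta_1}]\le1.01$ and $\mathbf E[e^{-5\Delta_1}]\ge0.99$.

*Proof.* Since $10aK\eta\le\frac12$,
$$\Gamma_k^2\le e^{k/2}\,e^{2ak\xi_0}\prod_{l=1}^ke^{2a\xi_l}.$$
Bound each factor $e^{s\xi_l}$ by the sum of its at most six candidates $(w_J(B)/w_J)^{\pm s}$. The ratio $w_J(B)/w_J$ is a fixed convex combination of the ratios $w_j(B)/w_j$, and $z\mapsto z^{\pm s}$ is convex for $s\ge1$. So $\mathbf E[\Gamma_k^2]$ is at most $6^{k+1}e^{k/2}$ times the largest value of
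$$\mathbf E\prod_{l=0}^k\big(w_{j_l}(B_l)/w_{j_l}\big)^{s_l}. \tag{3}$$
Here $B_0$ denotes one of the pilot batches, the $j_l$ are forecasters, $|s_0|=2ak$, and $|s_l|=2a$ for $l\ge1$.

The expectation (3) factors over events. Let $\rho_l$ be the probability of $B_l$, and put $z_l=\eta X_{j_lt}$. The factor of event $t$ is
$$\Big(1+\sum_l\rho_l\big((1+z_l/\rho_l)^{s_l}-1\big)\Big)\prod_l(1+z_l)^{-s_l}.$$
For $z\ge0$, $|s|\ge1$ and $|s|z\le1$, we have
$$(1+z)^s\le1+sz+2s^2z^2,\qquad (1+z)^{-s}\le e^{-sz+|s|z^2}.$$
These apply because $|s_l|\eta/\rho_l\le12aK\eta\le1$. After bounding the first bracket by an exponential, the linear terms cancel. The factor is therefore at most
$$\exp\Big(3\eta^2\sum_l s_l^2/\rho_l\Big)\le\exp(96a^2kK\eta^2)=\exp(0.24k/m).$$
Hence $\mathbf E[\Gamma_k^2]\le6^{k+1}e^{0.74k}\le100^k$.

The two consequences follow from the case $k=1$ by Jensen's inequality. ∎

We next record pointwise bounds. Let
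$$R_{bk}=\frac{w_{J_b}(B_k)}{w_{J_b}(C_b)},\qquad H_k=\lambda w_i(B_k)-q_1(1-d_k).$$
Telescoping the last product in (1) gives
$$\Psi_i=q_1+\sum_{k=1}^KT_k,\qquad\text{where } T_k=H_k\prod_{l<k}d_l. \tag{4}$$
We have $d_k=\sum_bq_b(1-R_{bk})$ and $H_k=\sum_{b\ne1}q_1q_b(R_{1k}-R_{bk})$. Using $e^\Delta-1\le e^{a\Delta}/a$, we obtain
$$R_{bk},\ 1-d_k\in[e^{-\Delta_k},e^{\Delta_k}],\qquad |d_k|\le\frac{e^{a\Delta_k}}a,\qquad |H_k|\le2q_1(1-q_1)\frac{e^{a\Delta_k}}a. \tag{5}$$
Writing $\pi_J=\sum_{j\in J}\pi_j$, we also have
$$\frac{q_b}{\pi_{J_b}},\ \frac{1-q_1}{1-\pi_i}\in[e^{-2\Delta_1},e^{2\Delta_1}]. \tag{6}$$

*Stability.* Suppose one event is moved to any batch and its column is replaced by any vector in $[0,1]^n$. This changes each $\ln w_J(C_b)$ by at most $6\eta$ and each $\ln w_J(B_l)$ by at most $2K\eta$. Since $6\eta+2K\eta\le5K\eta$, the bounds (5) and (6) hold for the modified quantities with the original $\Delta_l$ and $\pi$.

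### D.3 Proof of Lemma 5.3

The argument applies to every $i\in[n]$ with its own groups. By (4) to (6),
$$|\Psi_i-q_1|\le2\pi_i\sum_ka^{-k}\Gamma_k^2.$$
By Lemma D.1, the right side has mean less than $0.001\pi_i$, and $\mathbf E[q_1]\in[0.99\pi_i,1.01\pi_i]$. This proves the first claim.

For the second claim, define
$$A_i(\tau)=\int_0^\tau\sum_kw_i(B_k)\prod_{l\ne k}(1-sZ_l)\,ds .$$
Given the pilot batches, the correction batches are exchangeable. We may therefore reorder them in (1) by independent uniform times in $[0,\lambda]$ without changing the expectation. If batch $k$ has time $s$, batch $l$ precedes it with probability $s/\lambda$, and so contributes the expected factor $1-sZ_l$. It follows that
$$\psi_i=\mathbf E\Big[A_i(\lambda)+q_1\prod_ld_l\Big].$$

The pilot value $\lambda$ depends on $i$. We replace it by the common value $\lambda^*=1/w_{[n]}$. First,
$$|\ln(\lambda/\lambda^*)|\le\xi_0\le\Gamma_K/a.$$
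Next, for $s$ between $\lambda$ and $\lambda^*$,
$$s\,w_i(B_k)\le\pi_ie^{\Delta_k},\qquad |1-sZ_l|\le e^{a\Delta_l}/a .$$
Integrating with respect to $ds/s$ gives
$$|A_i(\lambda)-A_i(\lambda^*)|\le K\pi_ia^{-K}\Gamma_K^2.$$
Also $|q_1\prod_ld_l|\le\pi_ia^{-K}\Gamma_K^2$. By Lemma D.1,
$$|\psi_i-\mathbf E[A_i(\lambda^*)]|\le(K+1)10^{-4K}\pi_i\le\beta\pi_i .$$

Finally, the sum of the integrands over $i$ is a derivative, so
$$\sum_iA_i(\lambda^*)=1-\prod_l(1-\lambda^*Z_l).$$
The product has expected absolute value at most $10^{-4K}\le\beta$. Summing over $i$ proves the claim. ∎

### D.4 Proof of Lemma 5.4

Let $j\in\{i,n\}$, and let $b\in\{1,2\}$ be the index with $J_b=\{j\}$. Set
$$g=q_1(\mathbf 1[b=1]-q_b),\qquad g^*=\pi_i(\mathbf 1[j=i]-\pi_j).$$
Both are positive if $j=i$ and negative if $j=n$. In either case, $q_bq_1(1-q_1)\le|g|$.

Let $X_{jt}$ vary over $[0,1]$, keeping $\pi$, $g^*$ and the $\Delta_l$ at their original values. We show that $\partial\psi_i/\partial X_{jt}$ has the sign of $g^*$ throughout.

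Regard $\Psi_i$ as a function of the batch weights. Write $\partial_0$ for the derivative in $\ln w_j(C_b)$ and $\partial_l$ for the derivative in $\ln w_j(B_l)$. Let $\rho_0$ and $\rho_l$ be the probabilities of these batches. Conditioning on the batch of event $t$ gives
$$\frac{\partial\psi_i}{\partial X_{jt}}=\eta\sum_{l=0}^K\frac{\mathbf E[\partial_l\Psi_i]}{1+\eta X_{jt}/\rho_l}, \tag{7}$$
where the $l$th term is evaluated with $t$ moved to the corresponding batch. The denominators lie in $[1,2]$. By stability, (5) and (6) apply to every term. In particular,
$$|g|/|g^*|\in[e^{-4\Delta_1},e^{4\Delta_1}].$$

The nonzero derivatives of the factors in (4) are
$$\partial_kd_k=-q_bR_{bk},\qquad \partial_kH_k=gR_{bk},$$
$$\partial_0q_1=g,\qquad \partial_0d_k=q_b(1-d_k),\qquad \partial_0H_k=-q_bH_k-g(1-d_k).$$
We divide the contributions to (7) into three parts.

1. The main term is $\partial_1T_1=gR_{b1}$. It has the sign of $g^*$, and its contribution has magnitude at least $\frac12\eta|g^*|\,\mathbf E[e^{-5\Delta_1}]\ge0.49\,\eta|g^*|$.

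2. The term $\partial_0(q_1+T_1)=gd_1-q_bH_1$ has magnitude at most $3|g|\Gamma_1/a$.

3. For $k\ge2$, differentiating one factor of $T_k$ leaves $k-1$ factors that each supply $1/a$ by (5). Hence $|\partial_lT_k|\le2|g|a^{1-k}\Gamma_k$ for $1\le l\le k$, and $|\partial_0T_k|\le3k|g|a^{1-k}\Gamma_k$.

Use $|g|\le|g^*|\Gamma_1$ and Lemma D.1. Parts 2 and 3 together contribute at most
$$\eta|g^*|\Big(\frac{300}a+\sum_{k\ge2}5k\,a^{1-k}100^k\Big)<0.11\,\eta|g^*|$$
in magnitude. The main term dominates, and integrating over $X_{jt}\in[0,1]$ proves the lemma. ∎

### D.5 Proof of Theorem 2

Take $K=2+\lceil\ln(1/\delta)\rceil$, which is at most $m$ when $C$ is large.

By Lemma 5.3, $0<N_i\le2\pi_i$ for $i<n$, and
$$N_n=\frac{1+2\beta-\sum_{i<n}\psi_i}{1+2\beta}\in[0,\ 2\pi_n+4\beta].$$
So $N$ is a probability distribution. By Lemmas 5.2 and 5.4, the increment of $N_i$ at $(i,t)$ is positive and separable for every $i$, including $i=n$. Lemma 5.1 gives strict truthfulness.

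For accuracy, the total $\sum_tX_{jt}$ is a sum of independent bits with mean
$$m\cdot\mathrm{acc}_j-\sum_t\theta_t(1-\theta_t).$$
By Hoeffding's inequality, all $n$ totals are within $\epsilon m/4$ of their means except with probability $2ne^{-\epsilon^2m/8}$. In that case, every forecaster $j$ whose accuracy trails the best by more than $\epsilon$ has
$$\pi_j\le(1+\eta)^{-\epsilon m/2}\le e^{-\eta\epsilon m/4}.$$
The failure probability is therefore at most
$$2ne^{-\epsilon^2m/8}+2n\exp\Big(-\frac{\epsilon\sqrt{m/K}}{80a}\Big)+4\beta .$$
For $C$ large enough, each term is at most $\delta/3$. ∎

## Appendix E. Proofs for Section 6

**Proof of Theorem 3.** Form a mechanism on $T$ events by drawing a uniform round $t$ and declaring $I_t$ the winner. It is an average of truthful mechanisms, so it is truthful. Apply Lemma 4.3 with $m=T$ and
$$h=\min\Big\{\frac1{20},\ \frac{\ln n}{100\sqrt T}\Big\}.$$
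For some $x$, an upset has probability at least $\frac18e^{-0.4}-\frac2n\ge\frac1{16}$.

Conditional on the types, expert $j$ has expected loss $\frac14-\frac1{16}(\frac14+u_j)$ per round, and $I_t$ is independent of round $t$. Compare the algorithm with the most skilled expert. Its expected regret is at least
$$\frac T{16}\,\mathbf E\big[\max_ju_j-u_{\text{winner}}\big]\ge\frac T{16}\cdot\frac h2\cdot\frac1{16}=\frac{Th}{512}.$$
Some fixed sequence of forecasts and outcomes attains at least this value. ∎

**Proof of Proposition 1.** Let $\theta=p=(\frac34,\dots,\frac34)$ and $p'=(\frac14,\dots,\frac14)$. The report $p$ has accuracy $1$ and the report $p'$ has accuracy $\frac34$. Write $M_i(s;s')$ for the probability that $i$ wins, under $\theta$, when she reports $s$ and every rival reports $s'$.

Robust truthfulness is the hypothesis of Lemma 3.1 with $d=m$ and $z=r_{-i}$. Therefore
$$M_i(p;p')=M_i(p;p)+M_i(p';p')-M_i(p';p)\le M_i(p;p)+M_i(p';p').$$
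The right side sums to $2$ over $i$, so $M_i(p;p')\le2/n$ for some $i$. ∎
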